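\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\M}{{\cal M}}

\title{Dirac Gauginos and the Global Minimum of the Supersoft Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Supersoft supersymmetry breaking gives finite, positive scalar masses squared at the origin of field space. We show that finiteness and positivity extend to the whole space of classical vacua. For any gauge group, matter content and renormalizable superpotential, the one-loop potential is bounded below by an explicit increasing function of the gauge boson mass matrix. When the Dirac partners of the gauginos have no superpotential mass, the origin is therefore a global minimum, and every vacuum which breaks a gauge symmetry lies strictly higher. With a superpotential mass and a holomorphic soft mass $b$ for the adjoints, we find for a single gauge factor the sharp stability threshold $b=-\frac32 m_D^2$. We also obtain the two-loop gluino term at large Higgs vev. At this order the original benchmark models have charge breaking configurations far below the electroweak vacuum.
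\end{abstract}

\section{Introduction}

A theory of supersymmetry breaking must explain why the Higgs is the only scalar with a vev. Positive squark and slepton masses squared are a start, but they describe the potential near a single point. Supersymmetric theories have many flat directions, and a theory with a perfectly acceptable spectrum may break color or charge far out along one of them \cite{Komatsu,Casas}.

The question is especially pressing for the supersoft breaking of Fox, Nelson and Weiner (FNW) \cite{FNW}. There each gaugino marries the fermion of an adjoint chiral superfield, called an extended superpartner (ESP), through a $D$-term spurion. A scalar with Casimir $C$ then receives the finite mass squared
\be
m_q^2=\frac{C\alpha\, m_D^2}{\pi}\log 4 .
\label{eq:fnw}
\ee
The same operator removes the $D$-term quartic couplings. The classical vacua are consequently far more numerous than in the MSSM: a single squark is a flat direction, with the ESP scalars adjusting to cancel its $D$-terms. Nothing in (\ref{eq:fnw}) determines the energy of such a vacuum once the fields are of order $m_D/g$, or once the ESPs have superpotential couplings.

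Much has been learned since. The supersoft relations, first seen as a renormalization group trajectory in \cite{JJ}, have been studied at two loops \cite{Goodsell}, and the mass formula has been extended to general mediation sectors \cite{BG}. The Higgs potential has been analyzed at one and two loops \cite{BGS,CG,Braathen}. There are several ways to avoid tachyonic adjoints \cite{Csaki,Alves,NR,Martin}, and the missing quartic has even been put to use \cite{Unwin}. These works concern the origin, the electroweak vacuum, or the adjoint directions. The closest results at large squark and slepton vevs are those of \cite{dGMM,IS}, which give the gauge mediated potential along the ordinary $D$-flat directions, to first order in the hidden sector current correlators and with no general sign. We know of no result which fixes the sign of the supersoft potential on the full space of vacua.

In this paper we supply one. Specifically:
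\begin{enumerate}
\item We compute the one-loop potential at every classical vacuum, to all orders in the fields and the Dirac masses, for any gauge group and renormalizable superpotential. Its field dependence is finite.
\item It is bounded below by an explicit function which increases with the gauge boson masses. If the ESPs have no superpotential mass, the origin is a global minimum. The positivity of (\ref{eq:fnw}) is the leading term of this statement.
\item If the ESPs have a superpotential mass and the second supersoft operator is present, positive scalar masses no longer guarantee stability. For a single gauge factor we find the exact one-loop condition which does.
\item The two-loop term which breaks electroweak symmetry is negative at all field values. In the benchmark spectra of \cite{FNW} it overcomes the one-loop potential along a charge breaking direction.
\end{enumerate}

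Section \ref{sec:classical} describes the classical vacua and their mass matrices. The one-loop potential and the main inequality are derived in section \ref{sec:radiative}. We add ESP masses and the second operator in section \ref{sec:other}, and turn to the standard model in section \ref{sec:electro}.

\section{Supersoft Breaking Away from the Origin}
\label{sec:classical}

We consider a compact gauge group with $d$ generators $t_a$. These include the gauge couplings and obey $[t_a,t_b]=if_{abc}t_c$, with $f_{abc}$ totally antisymmetric. There are $n$ canonically normalized chiral fields $\phi^i$, among them an ESP $A_a$ for every generator. The superpotential $W$ is renormalizable and gauge invariant. It is otherwise arbitrary, and may depend on the ESPs. Supersymmetry is broken only by
\be
\int d^2\theta\,\sqrt2\,\sum_a m_a\,\theta^\alpha W^a_\alpha A_a+{\rm h.c.},
\label{eq:keyop}
\ee
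where the Dirac mass $m_a>0$ is constant on each factor of the group.

It is convenient to write $m_aA_a=e_a^\dagger\phi$, and to collect the vectors $e_a$ as the columns of an $n\times d$ matrix $E$. Then $E^\dagger E=m^2\equiv{\rm diag}(m_a^2)$, and the fact that the ESPs are adjoints reads
\be
e_a^\dagger t_b=if_{abc}\,e_c^\dagger .
\label{eq:adjoint}
\ee

\subsection{Classical vacua}

In components the potential and the fermion bilinears are \cite{FNW,Martin}
\begin{gather}
V_0=\sum_i|\partial_iW|^2+\frac12\sum_aD_a^2,\qquad
D_a=\phi^\dagger t_a\phi+\sqrt2\,(e_a^\dagger\phi+\phi^\dagger e_a),
\label{eq:V0}\\
{\cal L}\supset-\lambda_a(\sqrt2\,t_a\phi+e_a)^\dagger\psi-\frac12\psi^T\Omega\,\psi+{\rm h.c.},\qquad
\Omega_{ij}=\partial_i\partial_jW .
\end{gather}
Although supersymmetry is broken, $V_0$ is a sum of squares. We call its zero set
\be
\M=\{\phi:\ \partial_iW=0,\ D_a=0\}
\ee
the space of classical vacua. It is large. Write the ESP scalars as $(\sigma_a+i\pi_a)/\sqrt2$. If $W$ depends only on the remaining fields $q$, then any $F$-flat $q$ gives a point of $\M$ on setting $\pi_a=0$ and $\sigma_a=-q^\dagger t_aq/2m_a$.

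At first order in the loop expansion, the vacuum is selected by minimizing the one-loop potential $V_1$ over $\M$. Displacements away from $\M$ change the energy only at higher order. Since the points of $\M$ are stationary points of $V_0$, the values of $V_1$ there are gauge independent \cite{Nielsen}.

\subsection{Mass matrices}

Let $K$ be the $n\times d$ matrix with columns $\sqrt2\,t_a\phi$. The gauge boson mass matrix is real and nonnegative,
\be
(M_V^2)_{ab}=\phi^\dagger\{t_a,t_b\}\phi ,
\ee
and it vanishes only if no generator is broken. The Weyl fermions have the mass matrix
\be
M_F=\begin{pmatrix}0&N^\dagger\\ \bar N&\Omega\end{pmatrix},\qquad N=K+E,
\ee
where a bar denotes complex conjugation of each entry. For the scalars, put $\delta\phi=\zeta/\sqrt2$. At a point of $\M$ the quadratic part of $V_0$ is
\be
\frac12|\Omega\zeta|^2+\frac12\left|\re\,(K+2E)^\dagger\zeta\right|^2 ,
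\label{eq:scalarquad}
\ee
which defines a real $2n\times2n$ matrix $M_S^2$.

These matrices are related by two identities. Gauge invariance gives $\partial_iW\,(t_a\phi)^i=0$. Differentiating this and using $\partial_i W=0$, we find
\be
\Omega K=0\quad\hbox{on }\M .
\label{eq:id1}
\ee
Next, the commutation relations and (\ref{eq:adjoint}) give
\begin{align}
(K^\dagger K)_{ab}&=(M_V^2)_{ab}+if_{abc}\,\phi^\dagger t_c\phi,\nonumber\\
(K^\dagger E+E^\dagger K)_{ab}&=if_{abc}\,\sqrt2\,(e_c^\dagger\phi+\phi^\dagger e_c).
\label{eq:cross}
\end{align}
The cross term is purely imaginary, and the two imaginary parts add up to $if_{abc}D_c$. Hence
\be
N^\dagger N=M_V^2+m^2\quad\hbox{on }\M .
\label{eq:id2}
\ee
This cancellation depends on the relative coefficient of the gaugino mass and the $\sigma D$ coupling in (\ref{eq:keyop}). It is what makes a general result possible.

\section{Radiative Corrections}
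\label{sec:radiative}

\subsection{The one-loop potential}

With $s$ the Euclidean momentum squared, the Landau gauge potential \cite{CW} is
\begin{gather}
V_1=\frac1{32\pi^2}\int_0^\infty s\,ds\,[\,I(s)-I_0(s)\,],\\
I=\log\det(s+M_S^2)+3\log\det(s+M_V^2)-2\log\det(s+M_F^\dagger M_F)-d\log s .\nonumber
\end{gather}
The field independent subtraction $I_0$ will be fixed below. Define
\begin{gather}
X=s+M_V^2,\qquad \nu=\Omega/\sqrt s,\qquad Y=E^\dagger(1+\nu^\dagger\nu)^{-1}E,\nonumber\\
y=EX^{-1}E^\dagger,\qquad u=(1+y)^{-1}=1-E(X+m^2)^{-1}E^\dagger .
\label{eq:defs}
\end{gather}

We begin with the scalars. The first term of (\ref{eq:scalarquad}) alone would give $\det(s+\Omega^\dagger\Omega)^2$. The second is a perturbation of rank at most $d$, and multiplies this by
\[
\det\left[1+\re\,(K+2E)^\dagger(s+\Omega^\dagger\Omega)^{-1}(K+2E)\right].
\]
By (\ref{eq:id1}) the inverse acts on $K$ as $1/s$, and by (\ref{eq:cross}) the cross term has no real part. Thus
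\be
\det(s+M_S^2)=s^{2n-d}\,\det(1+\nu\nu^\dagger)^2\,\det(X+4\re Y).
\label{eq:detS}
\ee

For the fermions, (\ref{eq:id1}) and (\ref{eq:id2}) give
\be
s+M_F^\dagger M_F=\begin{pmatrix}X+m^2&E^T\Omega\\ \Omega^\dagger\bar E&s+NN^\dagger+\Omega^\dagger\Omega\end{pmatrix}.
\ee
Eliminating the upper block leaves $s+NN^\dagger+\Omega^\dagger\bar u\,\Omega$. The same two identities imply
\[
\det(s+NN^\dagger)=s^{n-d}\det(X+m^2),\qquad
\Omega(s+NN^\dagger)^{-1}\Omega^\dagger=\nu u\nu^\dagger ,
\]
and so
\be
\det(s+M_F^\dagger M_F)=s^{n-d}\,\det(X+m^2)^2\,\det(1+\bar u\nu u\nu^\dagger).
\label{eq:detF}
\ee

The explicit powers of $s$ cancel, and the integrand splits as $I=I_g+I_W$, with
\begin{align}
I_g&=3\log\det X+\log\det(X+4m^2)-4\log\det(X+m^2),\label{eq:Ig}\\
I_W&=\log\frac{\det(X+4\re Y)}{\det(X+4m^2)}
+2\log\frac{\det(1+\nu\nu^\dagger)}{\det(1+\bar u\nu u\nu^\dagger)} .\label{eq:IW}
\end{align}
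We take $I_0$ to be $I_g$ evaluated at $M_V^2=0$.

At large $s$ we have $I_g=-6\tr m^4/s^2+O(s^{-3})$, and the leading term does not depend on the fields. The two terms of $I_W$ begin with $-4\|\Omega E\|^2/s^2$ and $+4\|\Omega E\|^2/s^2$, where $\|\cdot\|^2$ is the sum of the squared moduli of the entries. It follows that {\em $V_1$ is finite everywhere on $\M$.}

\subsection{Effects of the superpotential}

The matrix $\Omega E$ consists of the field dependent superpotential masses which involve an ESP. If it vanishes, then $Y=m^2$ and $\bar u\nu u=\nu$, so $I_W=0$. In general it can mix gauginos of different masses with one another and with the matter fermions, and the two terms in (\ref{eq:IW}) have opposite signs. We now show that their sum is never negative.

The function $\log\det$ is concave on positive matrices, and $X+4Y$ and $X+4\bar Y$ have the same determinant. Therefore $\det(X+4\re Y)\ge\det(X+4Y)$. With $w=(1+4y)^{-1}$, the latter is
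\be
\det(X+4Y)=\det X\,\frac{\det(1+4y+\nu^\dagger\nu)}{\det(1+\nu^\dagger\nu)}
=\det(X+4m^2)\,\frac{\det(1+\nu w\nu^\dagger)}{\det(1+\nu\nu^\dagger)} .
\ee
We thus have
\be
e^{I_W}\ \ge\ \frac{\det(1+\nu\nu^\dagger)\,\det(1+\nu w\nu^\dagger)}{\det(1+\bar u\nu u\nu^\dagger)^2}.
\label{eq:ratio}
\ee

Choose a unitary basis for the chiral fields in which $y$ is diagonal, with entries $y_i\ge0$. Then $u$ and $w$ are diagonal as well, and $\nu$ is still symmetric. For index sets $P,Q$ of equal size, let $c_{PQ}$ be the squared modulus of the minor of $\nu$ with rows $P$ and columns $Q$, with $c_{\emptyset\emptyset}=1$. Let $u_P=\prod_{i\in P}u_i$, and similarly for $w_P$. Expanding in principal minors and using the Cauchy--Binet formula gives
\begin{gather}
\det(1+\nu\nu^\dagger)=\sum c_{PQ},\qquad
\det(1+\nu w\nu^\dagger)=\sum c_{PQ}\,w_Q,\nonumber\\
\det(1+\bar u\nu u\nu^\dagger)=\sum c_{PQ}\,u_Pu_Q .
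\end{gather}
The symmetry of $\nu$ implies $c_{PQ}=c_{QP}$. Consequently
\be
\Big(\sum c_{PQ}\,u_Pu_Q\Big)^2\le\Big(\sum c_{PQ}\,u_Q^2\Big)^2
\le\sum c_{PQ}\,\sum c_{PQ}\,u_Q^4
\le\sum c_{PQ}\,\sum c_{PQ}\,w_Q .
\label{eq:chain}
\ee
The first step is $2u_Pu_Q\le u_P^2+u_Q^2$, the second is the Cauchy--Schwarz inequality, and the third is
\be
(1+y_i)^4\ge1+4y_i .
\label{eq:bernoulli}
\ee
So the right side of (\ref{eq:ratio}) is at least one, and $I_W\ge0$.

The range of $y$ is the range of $E$. If $\Omega E\ne0$, some $\nu_{ij}$ with $y_j>0$ is therefore nonzero, and the last step of (\ref{eq:chain}) is strict. Hence {\em $I_W$ is positive at every momentum unless $\Omega E=0$.}

\subsection{Effects of the gauge boson masses}

Under a change of $M_V^2$, the first part of the integrand varies as $\delta I_g=\tr(J\,\delta M_V^2)$, where
\be
J=\frac3X+\frac1{X+4m^2}-\frac4{X+m^2}
=X^{-1/2}\,\frac{12z^2}{(1+z)(1+4z)}\,X^{-1/2},\qquad z=X^{-1/2}m^2X^{-1/2}.
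\label{eq:J}
\ee
This is a positive definite matrix, whether or not $m^2$ commutes with $M_V^2$. Adding any nonzero, nonnegative matrix to $M_V^2$ therefore raises $I_g$.

The integral of $I_g-I_0$ is elementary. With $\chi(x)=x^2\log x$, it gives
\be
V_g(M_V^2)=\frac1{64\pi^2}\tr\left[3\chi(M_V^2)+\chi(M_V^2+4m^2)-4\chi(M_V^2+m^2)-\chi(4m^2)+4\chi(m^2)\right].
\label{eq:Vg}
\ee
The scale of the logarithms drops out. For a common Dirac mass, an eigenvalue $v^2$ of $M_V^2$ contributes $m^4\Phi(v^2/m^2)/64\pi^2$, with
\be
\Phi(x)=3x^2\log x+(x+4)^2\log(x+4)-4(x+1)^2\log(x+1)-16\log4 .
\label{eq:Phi}
\ee
This rises as $8x\log4$ near the origin and as $12\log x$ far from it.

Putting the two parts together, we reach our main result. {\em For any gauge group, matter content and renormalizable superpotential, at every classical vacuum,}
\be
V_1(\phi)\ \ge\ V_g\big(M_V^2(\phi)\big)\ \ge\ 0 .
\label{eq:main}
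\ee
{\em The first inequality is an equality exactly when $\Omega E=0$, and the second exactly when the gauge group is unbroken. In particular, if $W$ has no linear terms and no mass terms involving the ESPs, then the origin is a global minimum of $V_1$ on $\M$, and every vacuum which breaks a gauge symmetry has strictly higher energy.}

Arbitrary ESP trilinears are allowed here, as are mass terms for all the other fields. The minimum may be degenerate along gauge singlet directions, such as the $U(1)$ pseudoscalar noted in \cite{FNW}. The result resembles vacuum alignment in technicolor, where weak gauge interactions favor light gauge bosons \cite{Peskin,Preskill}, but it holds for vevs of any size. It also holds separately at each loop momentum.

The condition on ESP masses cannot simply be dropped. For $W=\frac12(M+\lambda S)A_aA_a$ with a singlet $S$, (\ref{eq:main}) shows that the origin lies above the vacuum at $S=-M/\lambda$.

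\subsection{Scalar masses}

As a check, take $W$ cubic and expand about the origin along $\M$. Let $m_i$ be the Dirac mass if $\phi^i$ is an ESP, and zero otherwise. To second order in the fields,
\[
I_W=\sum_{ij}|\nu_{ij}|^2\,(1+w_j-2u_iu_j),\qquad
u_i=\frac{s}{s+m_i^2},\qquad w_i=\frac{s}{s+4m_i^2}.
\]
Integrating, and using $\int s J\,ds=4m^2\log4$ at $M_V^2=0$, we find
\be
V_1\simeq\frac{\log4}{4\pi^2}\sum_am_a^2\,|t_a\phi|^2
+\frac1{16\pi^2}\sum_{ij}|\Omega_{ij}|^2
\left[(m_i^2+m_j^2)\log4-\frac{m_i^2m_j^2}{m_i^2-m_j^2}\log\frac{m_i^2}{m_j^2}\right].
\ee
The first term is (\ref{eq:fnw}), and applies to the pseudoscalar ESPs as well as to the sfermions. The second contains all the Yukawa contributions. Its bracket is at least $(m_i^2+m_j^2)(\log4-\frac12)$, so these never lower the energy.

\section{ESP Masses and the Second Supersoft Operator}
\label{sec:other}

FNW also allow a supersymmetric ESP mass and the operator $W'_\alpha W'^\alpha A^2$, where $W'$ is the spurion field strength. We now include both, and omit ESP trilinears:
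\be
W=\frac12\sum_aM_aA_a^2+W_0(q),\qquad
\delta V_0=\frac12\sum_ab_a(\sigma_a^2-\pi_a^2).
\ee
We take $M_a$ and $b_a$ real and constant on each factor, and assume $W_0$ has no linear terms.

Already at tree level there is a constraint. For a single factor, $b>M^2$ makes $\pi$ tachyonic. If $b<-M^2$, the potential is unbounded below along any $F$-flat ray with $q^\dagger t_aq\neq0$, since $\sigma$ can cancel the $D$-term and gain energy in doing so. This happens even if the mass squared of $\sigma$, $M^2+b+4m^2$, is positive. We therefore assume $|b_a|<M_a^2$. The classical vacua then have vanishing ESPs and $q$ on an ordinary $F$- and $D$-flat direction.

\subsection{A sufficient condition}

Now $K$ has only matter components and $E$ has only ESP components. The derivation of (\ref{eq:detS}) goes through with $\re Y$ replaced by
\be
Y_b=\frac{s\,m^2}{s+M^2+b}.
\ee
In (\ref{eq:detF}) the matrix $\bar u\nu u\nu^\dagger$ is block diagonal. Its matter block cancels against the scalars. On the ESP block $y=mX^{-1}m$ is real, so the determinant is $|\det(1+iuM/\sqrt s)|^2$, and
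\[
\det(X+m^2)\det(1+iuM/\sqrt s)=\det X\,\det(1+y+iM/\sqrt s)=\det(1+iM/\sqrt s)\det(X+Z),
\]
where
\be
Z=\frac{m^2}{1+iM/\sqrt s}=Y_0-iB,\qquad B=\frac{\sqrt s\,Mm^2}{s+M^2},
\ee
and $Y_0$ is $Y_b$ at $b=0$. Up to field independent terms,
\be
I=3\log\det X+\log\det(X+4Y_b)-4\log|\det(X+Z)| .
\ee
The variation is again $\tr(J\,\delta M_V^2)$, now with
\be
J=3X^{-1}+(X+4Y_b)^{-1}-4\left[X+Y_0+B(X+Y_0)^{-1}B\right]^{-1}.
\label{eq:Jb}
\ee
Dropping the term in $B$ can only lower $J$. If all $b_a\ge0$, so can replacing $Y_b$ by $Y_0$. What remains is (\ref{eq:J}) with $m^2\to Y_0$, which is positive. Thus {\em for any gauge group the origin is a global minimum of the one-loop potential if $0\le b_a<M_a^2$.}

\subsection{The sharp threshold}

For a simple group or a single $U(1)$ we can treat negative $b$ as well. Here $V_1=\sum{\cal V}(v^2)$, summed over the eigenvalues of $M_V^2$, and ${\cal V}'=\int sJ\,ds/32\pi^2$ with $X=s+v^2$. Rearranging (\ref{eq:Jb}),
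\begin{gather}
sJ=4m^2\,\frac{(b+\frac32m^2)X+\frac32m^2(s-v^2)}{X^3}\,\rho(s)
+\frac{4sB^2}{(X+Y_0)\,[(X+Y_0)^2+B^2]},\label{eq:sJ}\\
\rho(s)=\left(1+\frac{M^2}{s}+\frac{m^2}{X}\right)^{-1}\left(1+\frac{M^2+b}{s}+\frac{4m^2}{X}\right)^{-1}.\nonumber
\end{gather}
The integrand need no longer be positive. However, $\rho$ increases with $s$ from zero to one, and $\int_0^\infty(s-v^2)X^{-3}ds=0$ for $v>0$. Therefore
\be
\int_0^\infty\frac{s-v^2}{X^3}\,\rho(s)\,ds=\int_0^\infty\frac{s-v^2}{X^3}\,[\rho(s)-\rho(v^2)]\,ds>0 ,
\ee
and ${\cal V}'>0$ whenever $b\ge-\frac32m^2$.

For the converse, put $s=v^2t$ and let $v\to\infty$. Then $\rho\to1$, with dominated convergence. The last term of (\ref{eq:sJ}) is at most $4m^4M^2/X^3$, and integrates to $O(v^{-4})$. We obtain
\be
{\cal V}'(v^2)=\frac{m^2(3m^2+2b)}{16\pi^2v^2}+o(v^{-2}).
\ee
We conclude that {\em for a single gauge factor with $|b|<M^2$, the one-loop potential increases with every gauge boson mass if $b\ge-\frac32m^2$. If $b<-\frac32m^2$, it falls without bound along every flat ray which breaks the gauge group.}\footnote{This is a statement at fixed order. At exponentially large $v$ the logarithm must be resummed, and running parameters appear.}

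The scalar masses do not detect this threshold. At $v=0$ the integral of (\ref{eq:Jb}) reproduces the general formula of \cite{FNW},
\be
m_q^2=\frac{C\alpha\,m^2}{\pi}\left[\log\frac{M^2+b+4m^2}{m^2}-\frac{M}{2\Delta}\log\frac{2\Delta+M}{2\Delta-M}\right],
\qquad 4\Delta^2=M^2+4m^2 .
\ee
For $M^2=3m^2$ and $b=-2m^2$ the bracket is $0.58$. The sfermions, scalar ESPs and pseudoscalar ESPs then all have positive masses squared, and yet the origin is only a local minimum.

\section{Electroweak Symmetry Breaking}
\label{sec:electro}

We return to $M=b=0$ and specialize to the standard model, with no ESPs in the superpotential. Then (\ref{eq:Vg}) is the complete one-loop potential on $\M$, and by (\ref{eq:main}) electroweak symmetry is unbroken at this order. It is broken by a two-loop term \cite{FNW}. That term can compete because it involves the heavy gluino, whose mass $m_3$ does not enter $V_1$ as long as color is unbroken. We should therefore ask what it does at large fields.

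\subsection{The two-loop gluino term}

At a color preserving point of $\M$ all $F$- and $D$-terms vanish, so each quark multiplet has a supersymmetric tree level mass $m_f$. At order $g_3^2$, the two-loop potential depends on the fields only through the insertion of a quark multiplet loop in the gluon, gluino and $D$ propagators. Supersymmetry makes the three self energies equal \cite{MSS,IS}. Relative to massless quarks, they multiply the kinetic terms by $1+\Pi$, with
\be
\Pi(s)=-\frac{g_3^2}{16\pi^2}\sum_f\int_0^1dx\,\log\left(1+\frac{m_f^2}{x(1-x)s}\right).
\ee
This replaces $X=s$ by $s(1+\Pi)$ in (\ref{eq:Ig}), for each of the eight gluons. To first order in $\Pi$, (\ref{eq:J}) gives the finite result
\begin{gather}
V_2=-\frac{g_3^2m_3^4}{64\pi^4}\sum_f\Theta\!\left(\frac{m_f^2}{m_3^2}\right),\\
\Theta(r)=\int_0^\infty\frac{12\,t\,dt}{(t+1)(t+4)}\int_0^1dx\,\log\left(1+\frac{r}{x(1-x)t}\right).\nonumber
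\end{gather}
Since $\Theta$ is positive and increasing, {\em this term lowers the energy whenever a quark mass is raised.}

At small $r$, $\Theta\simeq8\log4\;r\log(1/r)$. This gives $V_2\simeq-(3m_{\tilde t}^2m_t^2/8\pi^2)\log(m_3^2/m_t^2)$, with $m_{\tilde t}^2$ taken from (\ref{eq:fnw}). It is the negative Higgs mass squared of \cite{FNW}, whose logarithm is cut off by the stop mass once $m_t<m_{\tilde t}$. We will use $V_2$ only for $m_t>m_3$, where no such resummation is needed.

A simple bound will suffice. The logarithm is convex in $x(1-x)$, whose average is $1/6$. The inner integral is therefore at least $\log(1+6r/t)\ge6r/(t+3r)$. For $r=16/3$,
\be
\Theta(16/3)\ge384\int_0^\infty\frac{t\,dt}{(t+1)(t+4)(t+16)}=\frac{128}{5}\log4 .
\label{eq:thetabound}
\ee

\subsection{A charge breaking direction}

A large Higgs vev normally costs the energy $|\mu H_u|^2$. As in the MSSM \cite{Komatsu,Casas}, slepton vevs can cancel this $F$-term. Take
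\be
H_u^0=h,\qquad|\tilde\tau_L|^2=|\tilde\tau_R|^2=l^2=|\mu|h/y_\tau,\qquad|\tilde\nu_\mu|^2=k^2=h^2+l^2,
\label{eq:ufb}
\ee
with the phases chosen so that $F_{H_d}=0$, and all other fields zero. This curve lies in $\M$. The Higgs $B_\mu$ term vanishes on it, and we neglect that term inside loops.

The charged gauge bosons have mass squared $g^2k^2$, and the neutral block of $M_V^2$ has trace $\bar v^2=g^2k^2+g'^2(k^2+2l^2)$. Every electroweak eigenvalue is thus at most $\bar v^2$. At the point where $m_t^2=y_t^2h^2=\frac{16}3m_3^2$, the monotonicity of $V_g$ and (\ref{eq:thetabound}) give
\be
64\pi^2\,(V_1+V_2)\ \le\ 3m_2^4\,\Phi\!\left(\frac{\bar v^2}{m_2^2}\right)+m_1^4\,\Phi\!\left(\frac{\bar v^2}{m_1^2}\right)-\frac{512\log4}{5\pi}\,\alpha_3m_3^4 .
\label{eq:criterion}
\ee

Table \ref{tb:bench} evaluates the positive and negative parts of (\ref{eq:criterion}) for the three spectra of \cite{FNW}. A realistic electroweak vacuum lies only about $10^{-4}\ {\rm TeV}^4$ below the origin. At this order and for these couplings, it is not the ground state of any of the three models. The margin is large for the $SU(5)$ spectra. For $SU(3)^3$ the two bounds differ by only a factor of $1.4$, and higher order corrections deserve a closer look. We have not computed the lifetime of the electroweak vacuum, so this does not exclude the models.

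\begin{table}[t]
\centering
\begin{tabular}{|l|cccc|cc|cc|}
\hline
Model&$m_1$&$m_2$&$m_3$&$|\mu|$&$h$&$\bar v$&$V_1$&$V_2$\\
\hline
$SU(3)^3$&1.45&3.00&8.25&0.50&23.8&20.4&$<17$&$<-23$\\
$SU(5)$, light bachelors&1.54&3.96&15.56&1.00&44.9&38.8&$<61$&$<-290$\\
$SU(5)$, heavy bachelors&1.53&3.77&13.6&0.94&39.3&34.3&$<48$&$<-170$\\
\hline
\end{tabular}
\caption{Bounds on the potential along (\ref{eq:ufb}). Masses and vevs are in TeV, and potentials in ${\rm TeV}^4$. The gaugino masses are those of \cite{FNW}, and $|\mu|$ is set equal to the magnitude of the Higgs soft mass given there. We use the representative values $\alpha_3=0.07$, $y_t=0.8$, $y_\tau=0.1$, $g^2=0.42$ and $g'^2=0.14$.}
\label{tb:bench}
\end{table}

The direction is easily removed. Replace the $\mu$ term by the $R$-symmetric masses $\mu_uR_uH_u+\mu_dR_dH_d$ of \cite{KPW}, with no other couplings for $R_{u,d}$. Their $F$-terms force $H_u=H_d=0$ on $\M$. No quark is then massive at a color preserving point of $\M$, and $V_2$ vanishes at all such points.

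\section{Conclusions}

The positivity of supersoft scalar masses is the local form of a global inequality. On the entire space of classical vacua, and for any renormalizable superpotential, the one-loop potential is finite and bounded below by a closed form which grows with the gauge boson masses. Supersoft breaking thus lifts all the gauge symmetry breaking flat directions, including the many new ones which it creates. If the ESPs have no superpotential mass, no choice of Yukawa couplings or ESP trilinears can spoil this at one loop.

The same calculation shows where instabilities can come from. One source is the second supersoft operator, for which the single factor threshold is $b=-\frac32m_D^2$. For product groups we have established stability only for $b\ge0$, and the exact boundary remains open. The other source is the two-loop gluino term. When the gluino is much heavier than the wino, the effect which breaks electroweak symmetry can also favor a distant charge breaking vacuum, and the form of the Higgsino mass decides whether that direction is present.

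\end{document}
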